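\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\PT}{\mathsf{Type}_\star}
\newcommand{\pto}{\to_\star}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\Bi}{\mathsf{Bi}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\pushl}{\mathsf{push}_{\mathsf{l}}}
\newcommand{\pushr}{\mathsf{push}_{\mathsf{r}}}
\newcommand{\pushlr}{\mathsf{push}_{\mathsf{lr}}}

\title{Rigidity of Smash Products in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

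\paragraph*{Abstract:}
The smash product makes the universe of pointed types a 1-coherent symmetric
monoidal wild category. Ljungstr\"om proved this in Homotopy Type Theory by
following the structure maps along the path constructors of iterated smash
products. We give a short, self-contained proof which needs no such
computation. We show that an iterated smash product has no natural automorphism
other than the identity. It follows that the associator, the symmetry and the
unitors are unique, and that the pentagon, hexagon and triangle identities hold
automatically. The main tool is an elementary lemma which turns homotopies into
pointed homotopies by letting the basepoint of the target vary.

\tableofcontents

\section{Introduction}
\label{sec:intro}

The symmetric monoidal structure of the smash product entered Homotopy Type
Theory (HoTT) with the thesis of \citet{Brunerie16}, where it is used to study
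the cup product and its proof is only sketched. The difficulty is that a direct
proof of the pentagon identity is an induction over
$((A\wedge B)\wedge C)\wedge D$, whose cases involve paths of high dimension.

The problem has been approached in several ways. \citet{Brunerie18} generated
such inductions by computer. Following \citet{EK66},
\citet[Section~4.3]{vanDoorn18} obtained the structure maps from the smash--hom
adjunction and the Yoneda lemma. He reduced the axioms to a further coherence of
the adjunction, called pointed naturality, which he left unproved.
\citet{CH20} extended the type theory with internal parametricity and deduced
the axioms from a classification of the polymorphic maps between iterated smash
products. The first complete proof in HoTT is due to \citet{Lju24}, and it is
the simplest earlier proof known to us. It constructs the associator through a
higher inductive type of triple smash products, reduces each axiom to a list of
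squares, and fills these by evaluating the maps on path constructors. Several of
the verifications are left to a computer formalisation.

In this paper, we show that the axioms need not be checked individually. The two
sides of each axiom are natural isomorphisms into an iterated smash product, and
we prove that any two parallel isomorphisms of this kind agree. The proof rests
on one observation (Lemma~\ref{lem:key}): homotopic pointed maps into a type
$Y\pto Z$ are equal as pointed maps, provided that the maps and the homotopy are
given for \emph{every} basepoint of $Z$. Constructions which are polymorphic in
$Z$ satisfy this proviso for free.

Several ingredients are borrowed. The construction of the structure maps by the
Yoneda lemma is that of Eilenberg--Kelly and Van Doorn, although we do not need
pointed naturality. Deducing all the axioms from a uniqueness statement is the
strategy of Cavallo and Harper, with naturality taking the place of
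parametricity. Its classical counterpart is that a colimit-preserving functor on
pointed spaces is determined by its value on $S^0$
\citep[Section~4.8.2]{LurieHA}. That fact cannot simply be imported: wild left
adjoints need not even preserve colimits \citep{Hart26}. Finally, repairing a
homotopy by means of a self-homotopy is Cavallo's trick, in the form given by
\citet[Section~2.1]{BCFR}. The trick, which also drives Ljungstr\"om's proof,
needs a hypothesis on the target, such as homogeneity. To our knowledge, the
version for families in Lemma~\ref{lem:key}, which needs none, and the resulting
proof of rigidity in plain HoTT are new.

Section~\ref{sec:background} sets up the definitions, the adjunction, the
symmetry and the unitors. Section~\ref{sec:assoc} proves the key lemma and
constructs the associator. Section~\ref{sec:rigid} proves rigidity, and
Section~\ref{sec:symmetric} deduces the main theorem.

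We work informally, in the type theory of the HoTT Book \citep{HoTT13}. We use
function extensionality but not univalence, and we rely on no result from the
other works cited above. The proof has not been checked by computer.

\section{Background}
\label{sec:background}

We write $\equiv$ for judgemental equality and $1$ for identity maps. A pointed
map $f:A\pto B$ is a function together with a path
$\star_f:f(\star_A)=\star_B$, and a composite $h\circ f$ is pointed by
$\ap_h(\star_f)\cdot\star_h$. For pointed maps, $f\sim g$ denotes the type of
homotopies between the underlying functions, whereas $f=g$ always means equality
of pointed maps. By function extensionality and the description of paths in
$\Sigma$-types,
\begin{equation}\label{eq:paths}
  (f=g)\;\simeq\;\sum_{H:f\sim g}\bigl(\star_f=H(\star_A)\cdot\star_g\bigr).
\end{equation}

Call a pointed map \emph{strict} if it has the form
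$(f,\refl):(A,a)\pto(B,f(a))$. In a definition or proof concerning an arbitrary
pointed map into an arbitrary pointed type, we may assume that the map is
strict, by based path induction on the pair $(\star_B,\star_f)$. The same holds
for a composable pair of maps, treating the outer map first. Identities and
composites of strict maps are strict.

\subsection{Symmetric monoidal wild categories}

A \emph{wild category} has a type of objects, types of morphisms, identities and
composition, and paths witnessing the unit and associativity laws. Nothing is
truncated, and no relations between these paths are required. Functors, natural
transformations and isomorphisms are defined by the usual equations. Natural
isomorphisms can be composed, inverted and whiskered by functors, since the
usual proofs are equational. The pointed types in a fixed universe form a wild
category $\PT$.

\begin{definition}\label{def:monoidal}
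A 1-coherent symmetric monoidal wild category is a wild category $M$ with a
functor $\otimes:M\times M\to M$, an object $I$ and isomorphisms
\begin{gather*}
 \alpha_{A,B,C}:(A\otimes B)\otimes C\cong A\otimes(B\otimes C),\qquad
 \beta_{A,B}:A\otimes B\cong B\otimes A,\\
 \lambda_A:I\otimes A\cong A,\qquad \rho_A:A\otimes I\cong A,
\end{gather*}
natural in all arguments, which satisfy
\begin{align*}
 (1\otimes\lambda_B)\circ\alpha_{A,I,B}&=\rho_A\otimes 1,
   \tag{triangle}\\
 (1\otimes\alpha_{B,C,D})\circ\alpha_{A,B\otimes C,D}\circ(\alpha_{A,B,C}\otimes 1)
   &=\alpha_{A,B,C\otimes D}\circ\alpha_{A\otimes B,C,D},
   \tag{pentagon}\\
 \beta_{B,A}\circ\beta_{A,B}&=1,
   \tag{involution}\\
 \alpha_{B,C,A}\circ\beta_{A,B\otimes C}\circ\alpha_{A,B,C}
   &=(1\otimes\beta_{A,C})\circ\alpha_{B,A,C}\circ(\beta_{A,B}\otimes 1).
   \tag{hexagon}
\end{align*}
\end{definition}

Let $[B,Z]$ be the type $B\pto Z$, pointed by the constant map
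$0:=(b\mapsto\star_Z,\refl)$. For $g:B'\pto B$ and $h:Z\pto W$, we define
$[g,h]:[B,Z]\pto[B',W]$ by assuming $g$ and $h$ strict and putting
\[
  [g,h](v,p):=(h\circ v\circ g,\ \ap_h(p)).
\]
In this case $[g,h](0)\equiv 0$, and we point $[g,h]$ by $\refl$. Thus $[g,h]$
is strict whenever $g$ and $h$ are.

\begin{lemma}\label{lem:hom}
This defines a functor $[-,-]:\PT^{\mathrm{op}}\times\PT\to\PT$ with
$[g,h](u)=h\circ u\circ g$. If $h$ is an equivalence, then so is $[1,h]$.
\end{lemma}
\begin{proof}
Assume all maps strict. The standard paths $\ap_1(p)=p$ and
$\ap_{h'}(\ap_h(p))=\ap_{h'\circ h}(p)$ give homotopies $[1,1]\sim 1$ and
$[g',h']\circ[g,h]\sim[g\circ g',h'\circ h]$. At $0$, where $p\equiv\refl$, both
homotopies reduce to $\refl$. All these maps are pointed by $\refl$, so
\eqref{eq:paths} gives the functor laws. The formula for $[g,h](u)$ follows from
the unit laws for paths. If $h$ is an equivalence, then so are $h\circ-$ and
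$\ap_h$, and hence so is $[1,h]$.
\end{proof}

We say that a family of functions is \emph{natural on elements} if its
naturality squares commute as squares of plain functions. Families of
equivalences with this property are closed under composition and inversion. This
weak form of naturality is enough for the Yoneda lemma.

\begin{lemma}[Yoneda]\label{lem:yoneda}
Let $F,G:M\to\PT$ be functors, and let $\tau:[GX,Z]\simeq[FX,Z]$ be a family of
equivalences which is natural on elements in $X$ and $Z$. Then the maps
$t_X:=\tau(1):FX\pto GX$ form a natural isomorphism.
\end{lemma}
\begin{proof}
The hypothesis says that $\tau(h\circ k\circ Gf)=h\circ\tau(k)\circ Ff$. In
particular, $\tau(h)=h\circ t_X$. For $f:X'\to X$, we get
$Gf\circ t_{X'}=\tau(Gf)=t_X\circ Ff$. Let $s:=\tau^{-1}(1):GX\pto FX$. Then
$s\circ t_X=\tau(s)=1$. Moreover,
$\tau(t_X\circ s)=t_X\circ s\circ t_X=\tau(1)$, so $t_X\circ s=1$.
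\end{proof}

\subsection{Smash products}

We use the same model of the smash product as \citet{Lju24}, namely the cofibre
of $A\vee B\to A\times B$ written out as a higher inductive type.

\begin{definition}\label{def:smash}
The type $A\wedge B$ is generated by a basepoint $\star_\wedge$, points
$\langle a,b\rangle$, paths $\pushl(a):\langle a,\star_B\rangle=\star_\wedge$
and $\pushr(b):\langle\star_A,b\rangle=\star_\wedge$, and a path
$\pushlr:\pushl(\star_A)=\pushr(\star_B)$.
\end{definition}

For a pointed type $Z$, let $\Bi(A,B;Z)$ be the type of tuples $(m,l,r,c)$ with
\[
 m:A\to B\to Z,\quad
 l:\prod_{a}m(a,\star_B)=\star_Z,\quad
 r:\prod_{b}m(\star_A,b)=\star_Z,\quad
 c:l(\star_A)=r(\star_B).
\]
The constructors form an element
$\iota:=(\langle-,-\rangle,\pushl,\pushr,\pushlr)$ of $\Bi(A,B;A\wedge B)$. We
use the elimination rules of $A\wedge B$ only in their standard form as a
universal property: for every type $T$, the map
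\begin{equation}\label{eq:up}
 k\;\mapsto\;\bigl(k(\star_\wedge),\ k\langle-,-\rangle,\ \ap_k\circ\pushl,\
 \ap_k\circ\pushr,\ \ap_{\ap_k}(\pushlr)\bigr)
\end{equation}
is an equivalence from $A\wedge B\to T$ to $\sum_{z:T}\Bi(A,B;(T,z))$.

Pointed maps $f:A'\pto A$, $g:B'\pto B$ and $h:Z\pto W$ induce a function
$\Bi(f,g;h)$ from $\Bi(A,B;Z)$ to $\Bi(A',B';W)$. For strict maps, it sends
$(m,l,r,c)$ to
\[
 \bigl(a\mapsto b\mapsto h(m(fa,gb)),\ \ \ap_h\circ l\circ f,\ \
 \ap_h\circ r\circ g,\ \ \ap_{\ap_h}(c)\bigr).
\]

\begin{lemma}\label{lem:curry}
There are equivalences $E:[A,[B,Z]]\simeq\Bi(A,B;Z)$ such that
$E\circ[f,[g,h]]\sim\Bi(f,g;h)\circ E$. Consequently, $\Bi$ preserves identities
and composition.
\end{lemma}
\begin{proof}
For $u\equiv(v,p):[B,Z]$, put
\[
  N(u):=\sum_{r:\prod_b v(b)=\star_Z}\bigl(p=r(\star_B)\bigr).
\]
Define $e:(u=0)\to N(u)$ by path induction, with
$e(\refl):=(b\mapsto\refl,\refl)$. The type $\sum_u N(u)$ is contractible: the
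pair $(v,r)$ ranges over a contractible type by function extensionality, and the
remaining pair ranges over a based path space. As $\sum_u(u=0)$ is also
contractible, $e$ is an equivalence \citep[Theorem~4.7.7]{HoTT13}. An element of
$[A,[B,Z]]$ consists of $k:A\to[B,Z]$ and $q:k(\star_A)=0$, so
\[
  E(k,q):=(\pr_1\circ k,\ \pr_2\circ k,\ e(q))
\]
defines an equivalence.

For naturality, assume $f$, $g$ and $h$ strict. Then $[g,h]$ is strict, and so
$[f,[g,h]](k,q)\equiv([g,h]\circ k\circ f,\ \ap_{[g,h]}(q))$. The components $m$
and $l$ of the two sides agree judgementally. For the other two components, we
need
\[
 e(\ap_{[g,h]}(q))=\bigl(\ap_h\circ r\circ g,\ \ap_{\ap_h}(c)\bigr),
 \qquad\text{where }(r,c):=e(q).
\]
This statement makes sense for any $u:[B,Z]$ and $q:u=0$, and it holds by path
induction on $q$. The last claim now follows from Lemma~\ref{lem:hom}.
\end{proof}

Define $U:[A\wedge B,Z]\to\Bi(A,B;Z)$ by $U(k):=\Bi(1,1;k)(\iota)$. Summing over
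the basepoint $z$ of $Z\equiv(T,z)$ and using
$\sum_z[A\wedge B,(T,z)]\simeq(A\wedge B\to T)$ turns $U$ into \eqref{eq:up}.
Hence $U$ is an equivalence, again by \citep[Theorem~4.7.7]{HoTT13}. For
$f:A'\pto A$ and $g:B'\pto B$, we define
\[
 f\wedge g:=U^{-1}\bigl(\Bi(f,g;1)(\iota)\bigr)\;:\;A'\wedge B'\pto A\wedge B.
\]
This is the usual action on maps. For strict $f$ and $g$, it sends
$\langle a,b\rangle$, $\pushl(a)$, $\pushr(b)$ and $\pushlr$ to
$\langle fa,gb\rangle$, $\pushl(fa)$, $\pushr(gb)$ and $\pushlr$.

\begin{proposition}\label{prop:adj}
The smash product is a functor. The equivalences $U$ and
\[
  \Psi:=U^{-1}\circ E\;:\;[A,[B,Z]]\simeq[A\wedge B,Z]
\]
are natural on elements in $A$, $B$ and $Z$, and $\Psi$ is pointed.
\end{proposition}
\begin{proof}
By functoriality of $\Bi$, we have $U(h\circ k)=\Bi(1,1;h)(U(k))$, and therefore
\[
 U(h\circ k\circ(f\wedge g))
 =\Bi(1,1;h\circ k)\bigl(\Bi(f,g;1)(\iota)\bigr)
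 =\Bi(f,g;h)(U(k)).
\]
This is the naturality of $U$. It gives
\[
 U((f\wedge g)\circ(f'\wedge g'))=\Bi(f',g';1)\bigl(\Bi(f,g;1)(\iota)\bigr)
 =U((f\circ f')\wedge(g\circ g')).
\]
Also $U(1\wedge 1)=U(1)$ by definition, so $\wedge$ is a functor. With
Lemma~\ref{lem:curry}, we obtain
\begin{equation}\label{eq:nat}
 \Psi([f,[g,h]](k))=h\circ\Psi(k)\circ(f\wedge g).
\end{equation}
Take $f$ and $g$ to be identities and $h$ and $k$ to be $0$. Since $[1,[1,0]]$
is pointed, we get $\Psi(0)=0\circ\Psi(0)=0$.
\end{proof}

Let $S^0$ be the type with two elements $\star$ and $\bullet$, pointed by
$\star$. For any pointed type $V$, the map $\ev:[S^0,V]\to V$ given by
$k\mapsto k(\bullet)$ is an equivalence, because the remaining data
$(k(\star),\star_k)$ range over a contractible type. It satisfies
$\ev([1,h](k))=h(\ev(k))$.

\begin{proposition}\label{prop:sym}
There are natural isomorphisms $\beta_{A,B}:A\wedge B\cong B\wedge A$,
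$\lambda_A:S^0\wedge A\cong A$ and $\rho_A:A\wedge S^0\cong A$.
\end{proposition}
\begin{proof}
Exchanging the arguments of $m$ and replacing $(l,r,c)$ by $(r,l,c^{-1})$ is an
equivalence $\Bi(B,A;Z)\simeq\Bi(A,B;Z)$. It is natural on elements: for strict
maps, the first three components agree judgementally, and the last agree since
$\ap_{\ap_h}(c^{-1})=\ap_{\ap_h}(c)^{-1}$. Applying Lemma~\ref{lem:yoneda} to
the composites
\begin{gather*}
 [B\wedge A,Z]\simeq\Bi(B,A;Z)\simeq\Bi(A,B;Z)\simeq[A\wedge B,Z],\\
 [A,Z]\xrightarrow{\ \ev^{-1}\ }[S^0,[A,Z]]\xrightarrow{\ \Psi\ }[S^0\wedge A,Z]
\end{gather*}
gives $\beta$ and $\lambda$. We put $\rho_A:=\lambda_A\circ\beta_{A,S^0}$.
\end{proof}

\section{Associativity}
\label{sec:assoc}

To construct the associator, we apply $[A,-]$ to $\Psi$. This requires the
naturality squares of $\Psi$ to commute as squares of \emph{pointed} maps. We
obtain this from the following lemma, in which $Z$ and $W$ are plain types. For
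$h:Z\to W$ and $z:Z$, let $h_z:(Z,z)\pto(W,h(z))$ be the corresponding strict
map.

\begin{lemma}[Varying the basepoint]\label{lem:key}
Let $Y$ be a pointed type and let $h:Z\to W$. Suppose that for every $z:Z$ we
are given a pointed type $X_z$, pointed maps
\[
 \psi_z:X_z\pto[Y,(Z,z)],\qquad \varphi_z:X_z\pto[Y,(W,h(z))],
\]
and a homotopy $K_z:\varphi_z\sim[1,h_z]\circ\psi_z$. Then
$\varphi_z=[1,h_z]\circ\psi_z$ for every $z:Z$.
\end{lemma}
\begin{proof}
Write $h_*$ for the strict map $[1,h_z]$, and put
$p_z:=\ap_{h_*}(\star_{\psi_z})$. Up to a unit law, $p_z$ is the path by which
$h_*\circ\psi_z$ is pointed. The failure of $K_z$ to be pointed is the loop
\[
 \ell_z:=(K_z(\star)\cdot p_z)^{-1}\cdot\star_{\varphi_z}\;:\;0=0
 \qquad\text{in }[Y,(W,h(z))].
\]
For any pointed map $v$ out of $Y$, cancelling $\star_v$ in \eqref{eq:paths}
gives an equivalence
\[
 \delta_v:(v=v)\;\simeq\sum_{H:\prod_y v(y)=v(y)}\bigl(H(\star_Y)=\refl\bigr).
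\]
Let $(H_z,c_z):=\delta_0(\ell_z)$. Thus, for every $z:Z$, we have
$H_z:Y\to(h(z)=h(z))$ and $c_z:H_z(\star_Y)=\refl$.

Now fix $z$. For $u:[Y,(Z,z)]$, the underlying function of $h_*(u)$ is
$y\mapsto h(u(y))$. We may therefore use each $u(y)$ as a basepoint and define
\[
 L(u):=\delta_{h_*(u)}^{-1}\bigl(y\mapsto H_{u(y)}(y),\ c_{u(\star_Y)}\bigr)
 \;:\;h_*(u)=h_*(u).
\]
For $u\equiv 0$, we have $u(y)\equiv z$ and $h_*(u)\equiv 0$, so
$L(0)=\delta_0^{-1}(H_z,c_z)=\ell_z$.

Replace $K_z$ by $K'(x):=K_z(x)\cdot L(\psi_z(x))$. Naturality of the homotopy
$L:h_*\sim h_*$ along $\star_{\psi_z}:\psi_z(\star)=0$
\citep[Lemma~2.4.3]{HoTT13} says that
$L(\psi_z(\star))\cdot p_z=p_z\cdot L(0)$. Hence
\[
 K'(\star)\cdot p_z=K_z(\star)\cdot p_z\cdot\ell_z=\star_{\varphi_z},
\]
and \eqref{eq:paths} applies to $K'$.
\end{proof}

\begin{corollary}\label{cor:pointed}
For all $f:A'\pto A$, $g:B'\pto B$ and $h:Z\pto W$, we have an equality of
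pointed maps $\Psi\circ[f,[g,h]]=[f\wedge g,h]\circ\Psi$.
\end{corollary}
\begin{proof}
We may assume $h$ strict, so it suffices to treat the maps $h_z$, where $z$
ranges over the underlying type of $Z$. Take $Y:=A'\wedge B'$,
$X_z:=[A,[B,(Z,z)]]$ and
\[
 \varphi_z:=\Psi\circ[f,[g,h_z]],\qquad \psi_z:=[f\wedge g,1]\circ\Psi.
\]
Lemma~\ref{lem:hom} gives $[1,h_z]\circ\psi_z=[f\wedge g,h_z]\circ\Psi$, and
\eqref{eq:nat} shows that $\varphi_z$ is homotopic to this map for every $z$.
Now apply Lemma~\ref{lem:key}.
\end{proof}

\begin{proposition}\label{prop:assoc}
There is a natural isomorphism
$\alpha_{A,B,C}:(A\wedge B)\wedge C\cong A\wedge(B\wedge C)$.
\end{proposition}
\begin{proof}
Consider the equivalences
\begin{align*}
 [A\wedge(B\wedge C),Z]
 &\xleftarrow{\ \Psi\ }[A,[B\wedge C,Z]]
  \xleftarrow{\ [1,\Psi]\ }[A,[B,[C,Z]]]\\
 &\xrightarrow{\ \Psi\ }[A\wedge B,[C,Z]]
  \xrightarrow{\ \Psi\ }[(A\wedge B)\wedge C,Z].
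\end{align*}
The three instances of $\Psi$ are natural on elements in all four variables, by
\eqref{eq:nat}. So is $[1,\Psi]$, since Lemma~\ref{lem:hom} and
Corollary~\ref{cor:pointed} give
\[
 [1,\Psi]\circ[f,[g,[j,h]]]
 =[f,\Psi\circ[g,[j,h]]]
 =[f,[g\wedge j,h]\circ\Psi]
 =[f,[g\wedge j,h]]\circ[1,\Psi].
\]
Lemma~\ref{lem:yoneda} completes the proof.
\end{proof}

\section{Rigidity}
\label{sec:rigid}

A second application of Lemma~\ref{lem:key} shows that a natural endomorphism of
$-\wedge B$ is trivial as soon as it is trivial at $S^0$.

\begin{lemma}\label{lem:rigid}
Fix a pointed type $B$, and let $\theta_A:A\wedge B\pto A\wedge B$ be natural in
$A$. If $\theta_{S^0}=1$, then $\theta_A=1$ for all $A$.
\end{lemma}
\begin{proof}
For each pointed type $Z$, let $\varepsilon:=\Psi(1):[B,Z]\wedge B\pto Z$ and
\[
 t_Z:=\Psi^{-1}(\varepsilon\circ\theta_{[B,Z]})\;:\;[B,Z]\pto[B,Z].
\]
By \eqref{eq:nat} and Lemma~\ref{lem:hom}, we have
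$\Psi(k'\circ k)=\Psi(k')\circ(k\wedge 1)$ for composable $k$ and $k'$. Hence,
for any $k:A\pto[B,Z]$, the naturality of $\theta$ gives
\begin{equation}\label{eq:mate}
 \Psi(t_Z\circ k)
 =\varepsilon\circ\theta_{[B,Z]}\circ(k\wedge 1)
 =\varepsilon\circ(k\wedge 1)\circ\theta_A
 =\Psi(k)\circ\theta_A.
\end{equation}
For $A:=S^0$, this says that $t_Z\circ k=k$ for all $k:S^0\pto[B,Z]$. Every
element of $[B,Z]$ has the form $k(\bullet)$, so $t_Z\sim 1$.

We have this homotopy for every $Z$, and in particular for every basepoint of a
given type. Lemma~\ref{lem:key}, with $Y:=B$, with $h$ and $\psi_z$ identities
and with $\varphi_z:=t_{(Z,z)}$, therefore gives $t_Z=1$. Now \eqref{eq:mate}
reads $\Psi(k)=\Psi(k)\circ\theta_A$ for all $A$, $Z$ and $k$. Taking
$Z:=A\wedge B$ and $k:=\Psi^{-1}(1)$, we get $\theta_A=1$.
\end{proof}

Define functors $R_n:\PT^n\to\PT$ by $R_0:=S^0$ and
$R_{n+1}(A,\vec B):=A\wedge R_n(\vec B)$.

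\begin{theorem}[Rigidity]\label{thm:rigid}
Every component of a natural automorphism $\theta$ of $R_n$ is equal to the
identity.
\end{theorem}
\begin{proof}
We use induction on $n$. An automorphism of $S^0$ is injective and fixes
$\star$, so it fixes $\bullet$. It equals $1$ because $\ev$ is an equivalence.

If $\theta$ is a natural automorphism of $R_{n+1}$, then the maps
$\lambda\circ\theta_{S^0,\vec B}\circ\lambda^{-1}$ form a natural automorphism
of $R_n$. By the induction hypothesis, $\theta_{S^0,\vec B}=1$ for all $\vec B$.
For fixed $\vec B$, the maps $\theta_{A,\vec B}$ form a natural endomorphism of
$-\wedge R_n(\vec B)$. By Lemma~\ref{lem:rigid}, they are all identities.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $n\geq 1$ and let $F:\PT^n\to\PT$ be a functor. Any two natural isomorphisms
\[
 \theta,\theta':F(A_1,\dots,A_n)\cong
 A_1\wedge(A_2\wedge(\cdots\wedge A_n))
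\]
have equal components.
\end{corollary}
\begin{proof}
Applying $\rho$ to the last factor gives a natural isomorphism $\kappa$ from
$R_n$ to the functor on the right. By Theorem~\ref{thm:rigid}, the components of
$\kappa^{-1}\circ\theta'\circ\theta^{-1}\circ\kappa$ are identities.
\end{proof}

\section{The symmetric monoidal structure}
\label{sec:symmetric}

All four axioms are now instances of Corollary~\ref{cor:unique}.

\begin{theorem}\label{thm:main}
The wild category $\PT$ is 1-coherent symmetric monoidal, with tensor product
$\wedge$ and unit $S^0$. Moreover, any natural isomorphisms of the types of
$\alpha$, $\beta$, $\lambda$ and $\rho$ are componentwise equal to these.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:adj}, \ref{prop:sym} and~\ref{prop:assoc} provide the
functor and the four natural isomorphisms. Each side of each axiom in
Definition~\ref{def:monoidal} is built from these by whiskering and composition,
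and so is a natural isomorphism in the variables of that axiom. The codomains
are as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Axiom & Order of variables & Codomain\\
\hline
triangle, involution & $A,B$ & $A\wedge B$\\
pentagon & $A,B,C,D$ & $A\wedge(B\wedge(C\wedge D))$\\
hexagon & $B,C,A$ & $B\wedge(C\wedge A)$\\
\hline
\end{tabular}
\end{center}
In each case, Corollary~\ref{cor:unique} shows that the two sides are equal as
pointed maps. The same corollary, applied to the codomains
$A\wedge(B\wedge C)$, $B\wedge A$ and $A$, gives uniqueness.
\end{proof}

By uniqueness, the theorem applies equally to any other construction of natural
structure maps, such as that of \citet{Lju24}. Our maps also have the expected
values on points. Indeed, $U\circ\Psi\sim E$ gives
$\Psi(k)\langle a,b\rangle=k(a)(b)$, and reading this along the chain in
Proposition~\ref{prop:assoc} gives
$\alpha\langle\langle a,b\rangle,c\rangle=\langle a,\langle b,c\rangle\rangle$.

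\section{Conclusions and future work}

We have proved that the smash product is 1-coherent symmetric monoidal, and that
its structure maps are unique. The constructors of the smash product were used
only to identify maps out of a single $A\wedge B$. We needed no higher inductive
type of triple smash products, no induction over an iterated smash product and
no evaluation of a structure map on a path constructor. The path algebra
consists of the routine identities of Section~\ref{sec:background} and the proof
of Lemma~\ref{lem:key}.

Our method depends on naturality. It therefore does not replace the induction
principle of \citet{Lju24}, which also applies to maps between smash products of
particular types. Nor does it give relations between the paths witnessing the
axioms, such as the next coherence after the pentagon. It would be interesting
to know whether a version of Lemma~\ref{lem:key} for higher paths provides
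these.

\end{document}
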